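# A short proof of the Constantin–Wu Hölder regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin and Wu proved that a bounded finite-energy solution of $\partial_t\theta+u\cdot\nabla\theta+\kappa(-\Delta)^\alpha\theta=0$, with $0<\alpha<1/2$, becomes Hölder continuous if the divergence-free velocity lies in $L^\infty_tC^{1-2\alpha}_x$. We prove this by one application of the maximum principle with one explicit barrier. The dissipation is estimated by observing that two consecutive increments telescope. There is no oscillation lemma and no iteration. The proof covers all weak solutions in the energy class. It gives every exponent $\delta<\kappa/(\kappa+4A)$, where $A$ is the Hölder seminorm of $u$.

## 1. Introduction

Throughout, $0<\alpha<1/2$, $s=2\alpha$, $\kappa>0$ and $L=\kappa(-\Delta)^\alpha$. We consider
$$
\partial_t\theta+\operatorname{div}(u\theta)+L\theta=0,\qquad \operatorname{div}u=0,\qquad x\in\mathbb R^n. \tag{1}
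$$
In [CW] the velocity is $u=\mathcal R\theta$ for a singular integral operator $\mathcal R$. The theorem below does not need this relation.

Write $[f]_\delta=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\delta$. For bounded Lipschitz $f$,
$$
Lf(x)=\int_{\mathbb R^n}\big(f(x)-f(x+z)\big)K(z)\,dz,\qquad K(z)=\kappa c_{n,s}|z|^{-n-s}, \tag{2}
$$
and the integral converges absolutely because $s<1$. By scaling and rotation invariance, there is a constant $m\in(0,\infty)$ such that
$$
\frac12\int_{\mathbb R^n}\min\{K(z),K(z+h)\}\,dz=m|h|^{-s}\qquad(h\neq0). \tag{3}
$$
The proof uses only $m>0$. In fact $m\ge\kappa/4$ for all $n$ and $\alpha$ (see §5.2).

**Theorem.** *Let*
$$
\theta\in L^\infty([t_0,\infty);L^2(\mathbb R^n))\cap L^2([t_0,\infty);\dot H^\alpha(\mathbb R^n))
$$
*solve (1) in the sense of distributions for $t>t_0$. Assume that $\theta$ and $u$ are bounded on $\mathbb R^n\times[t_0,\infty)$, and that $[u(t)]_{1-s}\le A$ for almost every $t>t_0$. Let*
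$$
0<\delta<\frac m{m+A},\qquad \lambda=s\Big(\frac m\delta-m-A\Big)>0. \tag{4}
$$
*Then for every $t>t_0$,*
$$
[\theta(t)]_\delta\le\min\left\{\frac{2\|\theta\|_{L^\infty}}{(\lambda(t-t_0))^{\delta/s}},\ [\theta(t_0)]_\delta\right\}. \tag{5}
$$
*Moreover, $\theta\in C^\delta(\mathbb R^n\times[t_1,\infty))$ for every $t_1>t_0$, and also for $t_1=t_0$ if $\theta(t_0)\in C^\delta$.*

The equation gives $\partial_t\theta\in L^\infty_tH^{-1}_x$. As usual, $\theta(t)$ denotes the representative that is weakly continuous in $L^2$, which is defined for every $t\ge t_0$.

This is the main theorem of Constantin and Wu [CW, Theorem 4.1], in quantitative form. Their statement is printed with the closed interval $[t_0,\infty)$. Their argument, however, needs a positive waiting time and gives the conclusion for $t_1>t_0$. In §5.1 we explain this, and we obtain the closed interval for the quasi-geostrophic equation and for every $\mathcal R$ with a smooth nonvanishing symbol.

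### Previous proofs

Constantin and Wu follow the De Giorgi method of Caffarelli and Vasseur [CV]. They use an extension to a half-space, a local energy inequality, a weighted isoperimetric inequality, two De Giorgi lemmas, and an iteration over scales in moving frames.

The simplest proof I know in the literature is Silvestre's [S]. His theorem is also more general: it is local, allows a bounded force, and does not need $\operatorname{div}u=0$. His proof has four parts:

1. a measure-to-pointwise estimate, using a bump function whose height solves an ODE;
2. an oscillation lemma with control of the nonlocal tails;
3. a change of frame along a trajectory of $u$;
4. an induction over scales.

It is written for classical solutions, with a discussion of viscosity and vanishing-viscosity solutions. Reaching the weak solutions of [CW] takes an additional step, such as §3 below.

Related results have been proved by duality [KN, CM], by probabilistic methods [CZ], and by De Giorgi's method [DS, NST]. For the linear equation, the exponent $1-2\alpha$ in the hypothesis on $u$ cannot be lowered [SVZ].

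### What is new

The contribution is the proof. All four parts of Silvestre's argument are replaced by §2, which consists of a telescoping identity and one comparison with an explicit function. Sections 3 and 4 are routine mollification arguments. As a by-product, the exponent is explicit and can be chosen independently of $n$ and $\alpha$. The exponents in [CW] and [S] are not explicit.

The ingredients have the following origins.

- Two-point maximum principles go back at least to Ishii and Lions [IL]. Kiselev, Nazarov and Volberg [KNV] brought them to the quasi-geostrophic equation.
- Moduli of continuity that start positive at the origin and close up in finite time are due to Kiselev [K]. Our barrier is a variant of the weight used by Coti Zelati and Vicol [CZV] to prove eventual regularity.
- Lemma 1 is an analytic counterpart of the refined basic coupling of Luo and Wang [LuW]. It takes the place of the longer dissipation estimates in [KNV] and [CZV].
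- Section 3 uses the commutator of Constantin, E and Titi [CET].

Couplings [LiW] and moduli of continuity [I] have been applied to drifts in $C^\beta$ with $\beta>1-2\alpha$. Here the drift has the critical exponent and arbitrary size. The point is that its cost is proportional to $\delta$, while the gain from dissipation stays bounded below as $\delta\to0$.

## 2. The estimate for smooth solutions

**Lemma 1.** *Let $f$ be bounded and Lipschitz, and put $D(h)=\sup_z\big(f(z+h)-f(z)\big)$. If $h=x-y\neq0$ and $f(x)-f(y)=D(h)$, then*
$$
Lf(x)-Lf(y)\ge m|h|^{-s}\big(2D(h)-D(2h)\big).
$$

*Proof.* Let $g(z)=D(h)-\big(f(x+z)-f(y+z)\big)\ge0$. Since $x=y+h$, two consecutive increments telescope:
$$
g(z)+g(z+h)=2D(h)-\big(f(y+z+2h)-f(y+z)\big)\ge 2D(h)-D(2h).
$$
By (2) and $g\ge0$,
$$
\begin{aligned}
Lf(x)-Lf(y)=\int gK
&=\frac12\int\big(g(z)K(z)+g(z+h)K(z+h)\big)\,dz\\
&\ge\frac12\int\big(g(z)+g(z+h)\big)\min\{K(z),K(z+h)\}\,dz.
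\end{aligned}
$$
Now apply (3). ∎

Fix $T,B>0$, take $\delta$ and $\lambda$ as in (4), and define the barrier
$$
\omega(r,t)=B\big(r^s+\lambda(T-t)\big)^{\delta/s},\qquad r\ge0,\quad 0\le t\le T.
$$
Since $0<\delta<1$, we have $\omega(2r,t)\le2^\delta\omega(r,t)\le(1+\delta)\omega(r,t)$. By (4), $\delta(\lambda/s+A)=m(1-\delta)$. Hence, for $r>0$,
$$
-\partial_t\omega+Ar^{1-s}\partial_r\omega
=\frac{\delta(\lambda/s+A)\,\omega}{r^s+\lambda(T-t)}
\le\frac{m(1-\delta)\,\omega}{r^s}
\le\frac m{r^s}\big(2\omega(r,t)-\omega(2r,t)\big). \tag{6}
$$

Call $v$ *regular* if it is Lipschitz from $[0,T]$ into $H^k(\mathbb R^n)$ for every $k$. Then $v$, $\nabla v$ and $Lv$ are bounded and continuous, and $v\to0$ as $|x|\to\infty$, uniformly in $t$.

**Proposition 2.** *Let $b$ be bounded, with $[b(t)]_{1-s}\le A$ for almost every $t$. Let $v$ be regular and solve $\partial_tv+b\cdot\nabla v+Lv=0$ for almost every $t\in(0,T)$. If*
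$$
|v(x,0)-v(y,0)|\le\omega(|x-y|,0)\quad\text{for all }x,y,
$$
*then $[v(T)]_\delta\le B$.*

*Proof.* Since $\omega(r,T)=Br^\delta$, it suffices to show that
$$
F(x,y,t)=v(x,t)-v(y,t)-\omega(|x-y|,t)\le0.
$$
Suppose that $\mu=\sup F>0$. Because $v$ vanishes at infinity and $\omega\ge Br^\delta$, the supremum is attained at some point $(x,y,t_*)$. Necessarily $t_*>0$ and $h=x-y\ne0$. Put $r=|h|$.

At time $t_*$, maximality gives
$$
\nabla v(x)=\nabla v(y)=\partial_r\omega(r)\frac hr,\qquad
v(x)-v(y)=D(h)=\omega(r)+\mu,\qquad D(2h)\le\omega(2r)+\mu,
$$
where $D$ is formed from $f=v(t_*)$. Keep $x$ and $y$ fixed. For almost every $t$,
$$
\partial_tF=-\partial_t\omega-b(x,t)\cdot\nabla v(x,t)+b(y,t)\cdot\nabla v(y,t)-\big(Lv(x,t)-Lv(y,t)\big).
$$
As $t\uparrow t_*$, we may replace $\partial_t\omega$, $\nabla v$ and $Lv$ by their values at $t_*$, with an error $o(1)$. We then use $|b(x,t)-b(y,t)|\le Ar^{1-s}$, Lemma 1 and (6) to get
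$$
\begin{aligned}
\partial_tF&\le\Big[-\partial_t\omega+Ar^{1-s}\partial_r\omega-\frac m{r^s}\big(2\omega(r)-\omega(2r)+\mu\big)\Big]_{t=t_*}+o(1)\\
&\le-\frac{m\mu}{r^s}+o(1).
\end{aligned}
$$
So the Lipschitz function $F(x,y,\cdot)$ is strictly decreasing just before $t_*$. This contradicts maximality. ∎

## 3. Weak solutions: proof of (5)

Translate time so that $t_0=0$, and fix $T>0$. We show that $\theta(T)$ is a limit of regular solutions at time $T$.

Choose a Schwartz function $\varphi\ge0$ with $\int\varphi=1$ and with $\hat\varphi$ supported in the unit ball. For instance, normalize $|\psi|^2$, where $0\neq\hat\psi\in C_c^\infty(B_{1/2})$. Put $\varphi_\varepsilon=\varepsilon^{-n}\varphi(\cdot/\varepsilon)$, and write $f_\varepsilon=\varphi_\varepsilon*f$ for convolution in space.

The field $u_\varepsilon$ is divergence free and satisfies $[u_\varepsilon(t)]_{1-s}\le A$. It is bounded together with all its spatial derivatives. Let $v^\varepsilon$ be the regular solution of
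$$
\partial_tv^\varepsilon+u_\varepsilon\cdot\nabla v^\varepsilon+Lv^\varepsilon=0,\qquad v^\varepsilon(0)=\theta_\varepsilon(0).
$$
Its existence is standard linear theory. Indeed, projecting the equation onto frequencies $|\xi|\le N$ gives a linear ODE in $L^2$. Leibniz's rule, $\operatorname{div}u_\varepsilon=0$ and $L\ge0$ give $\frac d{dt}\|v\|_{H^k}^2\le C_{k,\varepsilon}\|v\|_{H^k}^2$, uniformly in $N$. A weak limit as $N\to\infty$ solves the equation, and the equation then bounds its time derivative in every $H^k$.

**Claim.** $v^\varepsilon(T)\to\theta(T)$ in $L^2$ as $\varepsilon\to0$.

*Proof.* Mollifying (1) shows that $w=\theta_\varepsilon-v^\varepsilon$ is regular and satisfies
$$
\partial_tw+u_\varepsilon\cdot\nabla w+Lw=\operatorname{div}\tau,\qquad w(0)=0,\qquad
\tau=u_\varepsilon\theta_\varepsilon-(u\theta)_\varepsilon.
$$
Multiply by $w$ and integrate. The transport term vanishes, and Young's inequality gives
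$$
\|w(T)\|_{L^2}^2\le\frac1{2\kappa}\int_0^T\|\operatorname{div}\tau\|_{\dot H^{-\alpha}}^2\,dt. \tag{7}
$$
Next,
$$
\tau(x)=\int\varphi(z)\big(u_\varepsilon(x)-u(x-\varepsilon z)\big)\big(\theta(x-\varepsilon z)-\theta(x)\big)\,dz,
$$
and $|u_\varepsilon(x)-u(x-\varepsilon z)|\le CA\varepsilon^{1-s}(1+|z|)$. By Cauchy–Schwarz and Plancherel,
$$
\|\tau\|_{L^2}^2\le CA^2\varepsilon^{2-2s}\int\varphi(z)\|\theta(\cdot-\varepsilon z)-\theta\|_{L^2}^2\,dz
\le CA^2\varepsilon^{2-2s}\int\min\{1,|\varepsilon\xi|^2\}\,|\hat\theta|^2\,d\xi.
$$
Since $\hat\tau$ is supported in $|\xi|\le2/\varepsilon$,
$$
\|\operatorname{div}\tau\|_{\dot H^{-\alpha}}^2\le(2/\varepsilon)^{2-s}\|\tau\|_{L^2}^2
\le CA^2\int\varepsilon^{-s}\min\{1,|\varepsilon\xi|^2\}\,|\hat\theta|^2\,d\xi.
$$
The weight $\varepsilon^{-s}\min\{1,|\varepsilon\xi|^2\}$ is at most $|\xi|^{2\alpha}$ and tends to $0$ pointwise. Since $\theta\in L^2_t\dot H^\alpha_x$, the right side of (7) tends to $0$ by dominated convergence. Finally, $\theta_\varepsilon(T)\to\theta(T)$ in $L^2$. ∎

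Now let $B>0$ be at least as large as one of the two numbers $2\|\theta\|_{L^\infty}(\lambda T)^{-\delta/s}$ and $[\theta(0)]_\delta$. Since $\varphi$ is a probability density, in either case
$$
|\theta_\varepsilon(x,0)-\theta_\varepsilon(y,0)|\le B\big(|x-y|^s+\lambda T\big)^{\delta/s}=\omega(|x-y|,0).
$$
Proposition 2 gives $[v^\varepsilon(T)]_\delta\le B$. By the Claim, a subsequence of $v^\varepsilon(T)$ converges to $\theta(T)$ almost everywhere. Hence $\theta(T)$ has a representative with $[\theta(T)]_\delta\le B$. This proves (5).

## 4. Regularity in time

Let $t_1>t_0$, or let $t_1=t_0$ if $\theta(t_0)\in C^\delta$. By (5), $\sup_{t\ge t_1}[\theta(t)]_\delta<\infty$. So for $t\ge t_1$ and $0<\varepsilon\le1$, with $C$ independent of $t$ and $\varepsilon$,
$$
\|\theta-\theta_\varepsilon\|_{L^\infty}\le C\varepsilon^\delta,\qquad
\|L\theta_\varepsilon\|_{L^\infty}\le C\big(\|\theta_\varepsilon\|_{L^\infty}+\|\nabla\theta_\varepsilon\|_{L^\infty}\big)\le C\varepsilon^{\delta-1}.
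$$
Since $u$ is bounded and divergence free,
$$
|\operatorname{div}(u\theta)_\varepsilon(x)|=\Big|\int\nabla\varphi_\varepsilon(z)\cdot u(x-z)\big(\theta(x-z)-\theta(x)\big)\,dz\Big|\le C\varepsilon^{\delta-1}.
$$
The mollified equation now gives $|\partial_t\theta_\varepsilon|\le C\varepsilon^{\delta-1}$. Therefore
$$
|\theta(x,t)-\theta(x,t')|\le C\varepsilon^\delta+C\varepsilon^{\delta-1}|t-t'|\qquad(t,t'\ge t_1).
$$
If $0<|t-t'|\le1$, take $\varepsilon=|t-t'|$. If $|t-t'|>1$, use the boundedness of $\theta$. Together with (5), this gives $\theta\in C^\delta(\mathbb R^n\times[t_1,\infty))$ and completes the proof of the Theorem. ∎

## 5. Two complements

### 5.1. The instant $t=t_0$

By the Theorem, $\theta$ is Hölder continuous on the closed set $\mathbb R^n\times[t_0,\infty)$ if and only if $\theta(t_0)$ is Hölder continuous. This condition is automatic in two cases.

*(a) The hypotheses hold from some time earlier than $t_0$.* Apply the Theorem from that time.

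*(b) $u=\mathcal R\theta$, where the symbol $\sigma$ of $\mathcal R$ is homogeneous of degree $0$, and is smooth and nonzero away from the origin.* This includes the quasi-geostrophic equation, for which $\sigma(\xi)=i\xi^\perp/|\xi|$. Take $\chi\in C_c^\infty$ equal to $1$ near $0$. Then
$$
\hat\theta=\chi\hat\theta+(1-\chi)|\sigma|^{-2}\,\bar\sigma\cdot\hat u.
$$
The first term corresponds to a bounded Lipschitz function. The multiplier in the second term is a symbol of order $0$, so it acts boundedly on $C^{1-s}$ [St, Ch. VI, §5.3]. Thus $\theta(t)$ is bounded in $C^{1-s}$, uniformly for almost every $t>t_0$. By weak continuity, $\theta(t_0)\in C^{1-s}$.

In general, the condition does not follow from the equation and the hypotheses on $[t_0,\infty)$. A counterexample is $u=0$ and $\theta(t)=e^{-(t-t_0)L}\mathbf 1_{B_1}$. The proof of [CW, Theorem 4.1] uses neither earlier times nor the relation $u=\mathcal R\theta$, so it cannot reach $t=t_0$ either. Concretely, its De Giorgi step [CW, Proposition 3.3] passes from the time interval $[-4,0]$ to $[-1,0]$.

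The result of [CW] is therefore a statement about $t>t_0$, and this is how Silvestre formulates his generalization [S, Theorem 1.1]. For other operators $\mathcal R$, I make no claim at the single instant $t_0$ beyond the equivalence above.

### 5.2. The size of $m$

Take $h=e_1$ in (3). Reflection across the hyperplane $z_1=-1/2$ shows that $m=\int_{\{z_1>1/2\}}K(z)\,dz$. Integrating $K$ over $z_2,\dots,z_n$ gives $a|z_1|^{-1-s}$ for some $a>0$. Hence $m=2^sa/s$.

Evaluating the symbol of $L$ at $e_1$ gives
$$
\kappa=a\int_{\mathbb R}\frac{1-\cos y}{|y|^{1+s}}\,dy
\le a\int_{\mathbb R}\frac{\min\{y^2/2,\,2\}}{|y|^{1+s}}\,dy=\frac{2^{3-s}a}{s(2-s)}.
$$
So $m$ does not depend on $n$, and
$$
m\ge\frac{4^s(2-s)}8\,\kappa\ge\frac{(1+s)(2-s)}8\,\kappa\ge\frac\kappa4.
$$
Every $\delta\in\big(0,\kappa/(\kappa+4A)\big)$ is therefore admissible in the Theorem.

## References

[CET] P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994), 207–209.

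[CM] D. Chamorro, S. Menozzi, *Fractional operators with singular drift: smoothing properties and Morrey–Campanato spaces*, arXiv:1412.7483.

[CV] L. Caffarelli, A. Vasseur, *Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation*, Ann. of Math. 171 (2010), 1903–1930.

[CW] P. Constantin, J. Wu, *Hölder continuity of solutions of supercritical dissipative hydrodynamic transport equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 159–180. Numbering follows the 2007 arXiv version.

[CZ] Z.-Q. Chen, X. Zhang, *Hölder estimates for nonlocal-diffusion equations with drifts*, arXiv:1410.8243.

[CZV] M. Coti Zelati, V. Vicol, *On the global regularity for the supercritical SQG equation*, arXiv:1410.3186.

[DS] M. G. Delgadino, S. Smith, *Hölder estimates for fractional parabolic equations with critical divergence free drifts*, arXiv:1609.02691.

[I] H. Ibdah, *Lipschitz continuity of solutions to drift-diffusion equations in the presence of nonlocal terms*, arXiv:2006.01859.

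[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[K] A. Kiselev, *Nonlocal maximum principles for active scalars*, Adv. Math. 227 (2011), 1806–1826.

[KN] A. Kiselev, F. Nazarov, *A variation on a theme of Caffarelli and Vasseur*, J. Math. Sci. 166 (2010), 31–39.

[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007), 445–453.

[LiW] M. Liang, J. Wang, *Gradient estimates and ergodicity for SDEs driven by multiplicative Lévy noises via coupling*, arXiv:1801.05936.

[LuW] D. Luo, J. Wang, *Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises*, arXiv:1604.07206.

[NST] Q.-H. Nguyen, Y. Sire, L. X. Truong, *Hölder continuity of solutions for a class of drift-diffusion equations*, arXiv:2003.10848.

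[S] L. Silvestre, *Hölder estimates for advection fractional-diffusion equations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 843–855; arXiv:1009.5723.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[SVZ] L. Silvestre, V. Vicol, A. Zlatoš, *On the loss of continuity for super-critical drift-diffusion equations*, arXiv:1205.4364.
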